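\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Norm}{Norm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\title[The equations $x^7+y^7=Cz^p$]{The Fermat-type equations $x^7+y^7=Cz^p$ for every admissible coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be any integer with $|C|\geq 3$ and with no prime factor congruent to $1$ modulo $7$. We prove that $x^7+y^7=Cz^p$ has no non-trivial primitive solutions once the prime $p$ exceeds an effectively computable constant. Freitas proved this for $C=3,4,6$, and for other $C$ under a hypothesis on Hilbert newforms. The main tool is a Frey curve for which the Legendre parameter of the level-lowered curve lies on the unit circle. It also gives effective results on $x^r+y^r=Cz^p$ for infinitely many primes $r$ and explicit infinite families of coefficients.
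\end{abstract}

\maketitle

\section{Introduction}

The modular method attacks a Diophantine equation in three steps:
\begin{itemize}
\item[(I)] a Frey curve is attached to a hypothetical solution;
\item[(II)] modularity and level lowering show that its mod $p$ representation comes from one of finitely many newforms;
\item[(III)] each of these newforms is eliminated.
\end{itemize}
We are concerned with step (III) for the equation
\begin{equation}\label{main}
x^r+y^r=Cz^p,
\end{equation}
where the prime $r\geq 5$ and the integer $C\neq 0$ are fixed and the prime $p$ varies. A solution $(a,b,c)\in\Z^3$ is \emph{primitive} if $\gcd(a,b)=1$, and we call it \emph{non-trivial} if $c\neq 0$. We call $C$ \emph{admissible} if none of its prime factors is congruent to $1$ modulo $r$.

Freitas \cite{F} carried out steps (I) and (II) for all $r\geq 7$ and all admissible $C$ prime to $r$. For such $C\geq 3$ he deduced that \eqref{main} has no non-trivial primitive solutions for large $p$, provided that certain spaces of Hilbert newforms, whose level grows with $C$, contain no elliptic curve with full $2$-torsion \cite[Theorem 1.5]{F}. For $r=7$ and $C=3,4,6$ he completed step (III) by computing newforms. The case $C=3$ is his main Diophantine result \cite[Theorem 1.10]{F}.

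Billerey, Chen, Dieulefait and Freitas later solved $x^7+y^7=3z^n$ for all $n\geq 2$ \cite{BCDF2}. For individual coefficients with $r=5$ or $13$ see \cite{BD,DF,BCDF1}. The results of \cite{FN,Mo,BCDF3} cover many $r$, under divisibility conditions on the solution. For each $r\geq 11$, Freitas \cite{F2} recently treated the admissible $C>2$ that are prime to $3r$ and divisible by all the primes of a finite set determined by certain newforms. General coefficients were treated in \cite{KMO} assuming the weak Frey--Mazur conjecture. The qualitative part of such asymptotic statements also follows from the $abc$ conjecture. Proofs of that conjecture and of Vojta's have very recently been announced (see \cite[\S1.4]{Tu} and \cite[\S5]{H10}). We have not examined them, and nothing below depends on them.

\subsection{Summary of results}
Our main theorem completes step (III) in signature $(7,7,p)$ for the whole range of coefficients of \cite[Theorem 1.5]{F}. It also allows $7\mid C$.

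\begin{tm}\label{thm7}
Let $C$ be an integer with $|C|\geq 3$ and with no prime factor congruent to $1$ modulo $7$. There is an effectively computable constant $M_C$ such that, for all primes $p>M_C$, the equation
\[
x^7+y^7=Cz^p
\]
has no non-trivial primitive solutions.
\end{tm}

Neither hypothesis can simply be dropped, since for $C=1$, $2$ and $127=2^7-1$ there are solutions with $z=1$. Applying the theorem of Darmon and Granville \cite{DG} to each prime $p\leq M_C$ gives the following.

\begin{cor}
For $C$ as in Theorem \ref{thm7}, there are only finitely many pairs of coprime integers $a,b$ such that $a^7+b^7=Cc^n$ for some integers $c$ and $n\geq 2$.
\end{cor}

Part of the argument works for every $r$.

\begin{tm}\label{thmr}
Let $r\geq 5$ be a prime, let $C\neq0$ be an integer, and let $R$ be the product of the primes $q\neq 2,r$ dividing $C$. Suppose that $R>1$ and that every prime dividing $R$ has even order modulo $r$. There is an effectively computable constant $M_{r,C}$ such that the following hold for all primes $p>M_{r,C}$.
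\begin{enumerate}
\item If $R>8$, every non-trivial primitive solution $(a,b,c)$ of \eqref{main} satisfies $r\mid a+b$ or $32\mid a+b$.
\item If $2$ has even order modulo $r$, every such solution satisfies $r\mid a+b$.
\item Suppose that $2$ has even order modulo $r$, that $r\equiv 1\pmod 4$, and that some odd prime $\ell\nmid C$ satisfies $\ell-1\mid r-1$ and $\left(\frac{\ell}{r}\right)=-1$. Then there is no such solution.
\end{enumerate}
\end{tm}

Part (3) applies with $\ell=3$ to every $r\equiv 5\pmod{24}$, and with $\ell=5$ or $7$ to $r=13$. For $r=5$ it covers all admissible $C$ with $R>1$ and $3\nmid C$. For $r=17$, $257$ and $65537$ it covers all admissible $C$ with $R>1$ and $15\nmid C$. We do not prove the analogue of Theorem \ref{thm7} for all $r$. Section \ref{limits} explains what is missing.

As $C$ is arbitrary, the newforms of step (II) cannot be listed. Following Mazur \cite[\S4.3]{Se87} and Freitas--Siksek \cite{FS}, we replace them by elliptic curves with a point of order $2$. We then use a Frey curve whose $2$-division field is the CM field $\Q(\zeta_r)$. When the level-lowered curve inherits this property, all conjugates of its Legendre parameter have absolute value $1$. This replaces the resolution of an $S$-unit equation depending on $C$.

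For $r=7$ this method works when $13\nmid a^2-b^2$. When $13\mid a^2-b^2$, we show by a descent that another Frey curve is congruent to a curve with complex multiplication. Its supersingular primes of degree $3$ then force many primes to divide $a+b$ or $a-b$. The device of forcing a prime to divide $a+b$ with one Frey curve and reaching a contradiction with another is used in \cite{F2}, with the prime $3$. Our descent is in the spirit of \cite{FKS}.

\subsection*{Notation}
Let $\zeta$ be a primitive $r$-th root of unity and put
\[
\omega_k=\zeta^k+\zeta^{-k},\qquad \pi=2-\omega_1,\qquad \delta=\omega_1^2-4=(\zeta-\zeta^{-1})^2 .
\]
Let $K=\Q(\omega_1)$, of degree $d=(r-1)/2$, and $L=\Q(\zeta)=K(\sqrt\delta)$. The element $\pi$ has norm $r$. The elements $2+\omega_k$ are units for $r\nmid k$, and $v_\pi(\delta)=1$. A bar denotes complex conjugation. A prime $q\neq r$ has even order modulo $r$ exactly when the primes of $K$ above $q$ are inert in $L$. We write $x\sim y$ if $x/y$ is a square, and $G_L$ for the absolute Galois group of $L$.

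From now on $C$ is admissible, $R$ is the product of its prime factors other than $2$ and $r$, and $(a,b,c)$ is a non-trivial primitive solution of \eqref{main}. Thus $a+b\neq0$. The phrase ``$p$ is large'' means that $p$ exceeds an effectively computable constant depending only on $r$ and $C$.

\subsection*{Organization}
Section \ref{factors} recalls the factorization of $x^r+y^r$. Sections \ref{frey} and \ref{lowering} contain steps (I) and (II). Theorem \ref{thmr} is proved in Section \ref{general}, and Theorem \ref{thm7} in Sections \ref{partI}, \ref{partII} and \ref{partIII}.

\section{The factors of $x^r+y^r$}\label{factors}

Put $f_k=a^2+\omega_kab+b^2$. Then
\[
a^r+b^r=(a+b)\,\phi_r(a,b),\qquad \phi_r(a,b)=f_1\cdots f_d=\Norm_{K/\Q}(f_1).
\]

\begin{lemma}\label{elem}
\begin{enumerate}
\item The elements $a+b,f_1,\dots,f_d$ are pairwise coprime away from $\pi$. We have $v_\pi(f_k)=1$ if $r\mid a+b$, and $v_\pi(f_k)=0$ otherwise.
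\item A prime $\q\neq(\pi)$ dividing $f_k$ lies above a prime congruent to $1$ modulo $r$, and $p\mid v_\q(f_k)$. Hence $\phi_r(a,b)=w^p$ or $rw^p$ with $w\in\Z$.
\item For each prime $q\neq r$, the integer $v_q(a+b)-v_q(C)$ is a non-negative multiple of $p$. If $r\mid C$ then $r\mid a+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) and the first claim of (2) are classical and hold for all coprime $a,b$; see \cite[\S2.1]{F}. The rest follows by comparing valuations in $(a+b)f_1\cdots f_d=Cc^p$, because $C$ is admissible.
\end{proof}

\section{Constructing Frey curves}\label{frey}

\subsection{Curves with a point of order two}
An elliptic curve with a rational point of order $2$, over a field of characteristic different from $2$, has a model
\[
E_{A,B}:\ Y^2=X(X^2+AX+B).
\]
We set $D=A^2-4B$ and $h=-D/(4B)$. Then
\begin{equation}\label{inv}
1-h=\frac{A^2}{4B},\quad c_4=16(B+D),\quad \Delta=16B^2D=-64B^3h,\quad j=\frac{64(4h-1)^3}{h}.
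\end{equation}
The change of model $(A,B)\mapsto(u^2A,u^4B)$ preserves $h$ and the square classes of $B$ and $D$. If $E_{A,B}/K$ has good reduction at a prime $\fl\nmid 2$, we can choose $u$ so that $A$ is integral and $B,D$ are units at $\fl$. The $2$-isogenous curve $E_{-2A,D}$ has $(D,16B,1/h)$ in place of $(B,D,h)$.

\begin{lemma}\label{four}
Let $E=E_{A,B}$ be an elliptic curve over a finite field $\F$ of odd characteristic. Then $4\nmid\#E(\F)$ if and only if $B$ and $D$ are both non-squares.
\end{lemma}
\begin{proof}
If $D$ or $B$ is a square, then $E$ or the $2$-isogenous curve has full $2$-torsion. If $D$ is not a square and $4\mid\#E(\F)$, then $(0,0)=2P$ for some $P=(x,y)\in E(\F)$. The first coordinate of $2P$ is $(x^2-B)^2/(4y^2)$, so $B=x^2$.
\end{proof}

For $E/K$ and a prime $\q\nmid p$, let $e_\q(E)$ be the order of the image of inertia at $\q$ under $\bar\rho_{E,p}$.

\begin{lemma}\label{inertia}
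Let $E=E_{A,B}$ be defined over $K$, let $p\geq5$ and $\q\nmid p$. Write $v=v_\q$ and $e=e_\q(E)$.
\begin{enumerate}
\item We have $p\mid e$ if and only if $v(j)<0$ and $p\nmid v(j)$.
\item If $\q\nmid2$, then $v(j)<0$ if and only if $v(h)\neq0$. If $\q\mid 2$, then $v(j)<0$ if and only if $|v(h)|>6$.
\item If $\q=(\pi)$ and $v(h)=0$, then $4\mid e$ if and only if $v(D)$ is odd.
\item Let $\q\mid2$ and $|v(h)|\leq6$. Then $3\mid e$ if and only if $3\nmid v(h)$. Moreover $e\leq 2$ if $v(h)=\pm6$, and $e>2$ if $v(h)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \cite[Lemma 3.4]{FS}. Part (2) follows from \eqref{inv}, since $2$ is unramified in $K$.

In (3) and (4) the reduction is potentially good. Hence $e$ is independent of $p$, and the image of inertia embeds in the automorphism group of the reduced curve \cite[\S5.6]{Se72}. In (3) we have $e=12/\gcd(12,v(\Delta))$ and $v(\Delta)=3v(D)$.

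In (4), let $U$ be the maximal unramified extension of $K_\q$. Then $e=[U(E[3]):U]$, and $U(E[3])$ is an extension of $U(\Delta^{1/3})$ of degree dividing $8$ \cite[\S5.3]{Se72}. As $v(\Delta)\equiv v(h)\pmod 3$, the first claim follows. If $v(h)=\pm6$ then $v(j)=0$, so the reduced curve has automorphism group $\{\pm1\}$ and $e\leq2$.

Finally, if $e\leq2$, a quadratic twist of $E$ has good reduction over $U$. On a minimal model of it, $c_4$ is a unit or a multiple of $16$, according as $a_1$ is a unit or not. So $v(j)=0$ or $v(j)\geq12$. But $v(h)=0$ gives $v(j)=6$.
\end{proof}

\subsection{The Frey curves}
The identity $4f_1=(2+\omega_1)(a+b)^2+\pi(a-b)^2$ can be read as an equation of signature $(p,p,2)$. The usual recipe for that signature \cite{BS} gives
\[
F:\ Y^2=X^3+\pi(a-b)X^2+\pi f_1X,
\]
with
\begin{equation}\label{invF}
B(F)=\pi f_1,\qquad D(F)=\delta(a+b)^2,\qquad h(F)=\frac{(2+\omega_1)(a+b)^2}{4f_1}.
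\end{equation}

For $r=7$ we need two more curves. They are given by the formulas used in \cite{DF} and \cite[\S5]{F} for $r\equiv1\pmod4$. Put $\kappa=\omega_1-\omega_2$, which generates $(\pi)$, and let $\eps=\pm1$. From
$(2\eps-\omega_2)f_1+(\omega_1-2\eps)f_2=\kappa(a+\eps b)^2$
we obtain
\[
G_\eps:\ Y^2=X^3+2(a+\eps b)X^2+\frac{2\eps-\omega_2}{\kappa}f_1X,
\]
with
\begin{equation}\label{invG}
B_\eps=\frac{2\eps-\omega_2}{\kappa}f_1,\qquad D_\eps=4\,\frac{\omega_1-2\eps}{\kappa}f_2,\qquad h_\eps=\frac{(2\eps-\omega_1)f_2}{(2\eps-\omega_2)f_1}.
\end{equation}

\begin{pp}\label{reduction}
The curves $F$ and $G_\eps$ are semistable, and their models are minimal, at all primes $\q\nmid2r$. Moreover:
\begin{enumerate}
\item We have $p\mid v_\q(\Delta(F))$ for $\q\nmid 2rC$. If $\q\mid R$ and $p$ is large, then $v_\q(j(F))$ is negative and prime to $p$.
\item We have $p\mid v_\q(\Delta(G_\eps))$ for $\q\nmid14$. The element $h_\eps$ has norm $1$ and is a unit at $2$ and at $\pi$.
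\end{enumerate}
\end{pp}
\begin{proof}
At $\q\nmid2r$ the models are integral, and $\q$ divides at most one of $B,D$ by Lemma \ref{elem}. So $\q$ does not divide both $c_4$ and $\Delta$. The remaining claims follow from Lemma \ref{elem} and \eqref{inv}--\eqref{invG}. For $\q\mid q\mid R$ note that $v_\q(j(F))=-2v_q(a+b)\equiv-2v_q(C)\pmod p$.
\end{proof}

\section{Modularity, irreducibility and level lowering}\label{lowering}

We use the following known results about an elliptic curve $E/K$.
\begin{itemize}
\item If $E$ is semistable above $3$, it is modular \cite[Theorem 1.3]{F}.
\item If $E$ is semistable above $p$, and $p$ exceeds an effective constant depending on $K$, then $\bar\rho_{E,p}$ is irreducible \cite[Theorem 6]{FS}.
\item Let $p>r$. Suppose that $E$ is modular, that $\bar\rho_{E,p}$ is irreducible, and that at every $\q\mid p$ the curve $E$ is semistable with $p\mid v_\q(\Delta_{\min})$. Let $\mathcal N_p$ be the conductor of $E$ with the multiplicative primes satisfying $p\mid v_\q(\Delta_{\min})$ removed. Then $\bar\rho_{E,p}$ arises from a Hilbert newform of parallel weight $2$ and level $\mathcal N_p$ \cite[Theorem 7]{FS}.
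\item Suppose that such a newform has rational eigenvalues, and that $d$ is odd or some prime divides its level exactly once. Then it corresponds to an elliptic curve over $K$ whose conductor is its level \cite[Theorem 8]{FS}.
\end{itemize}

Let $S$ be a finite set of rational primes containing $2$ and $r$. Let $\mathcal E_S$ be the set of isomorphism classes of elliptic curves over $K$ with good reduction outside $S$. This set is finite and effectively computable \cite{vK}.

\begin{pp}\label{limit}
There is an effectively computable constant $M$, depending only on $r$ and $S$, with the following property. Let $p>M$. Let $E=E_{A,B}$ be semistable away from $2r$, with $p\mid v_\q(\Delta_{\min})$ for all $\q$ outside $S$. If $d$ is even, assume that $p\nmid v_\q(\Delta_{\min})$ for some $\q\nmid 2r$. Then $\bar\rho_{E,p}\simeq\bar\rho_{E',p}$ for some curve $E'=E_{A',B'}$ in $\mathcal E_S$, and:
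\begin{enumerate}
\item for $\q$ above $S$, we have $v_\q(j(E'))<0$ if and only if $p\mid e_\q(E)$;
\item if $\fl$ is outside $S$ and $(1+\sqrt{\Norm\fl})^2<p$, then $E$ has good reduction at $\fl$ and $a_\fl(E)=a_\fl(E')$.
\end{enumerate}
\end{pp}
\begin{proof}
By the results above, $\bar\rho_{E,p}$ arises from a newform $f$ whose level is supported on $S$, with bounded exponents. These newforms form a finite computable set \cite{DV}. For $\fl\nmid p$ outside $S$, the eigenvalue $a_\fl(f)$ is congruent, modulo a prime above $p$, to $a_\fl(E)$ if $E$ has good reduction at $\fl$, and to $\pm(\Norm\fl+1)$ otherwise.

If $f$ is not rational, choose $\fl$ outside $S$ with $a_\fl(f)\notin\Q$. The congruence then bounds $p$. So $f$ is rational, and it corresponds to some $E'\in\mathcal E_S$. The same congruence and the Hasse bound give (2).

If $E'$ had no rational point of order $2$, the Chebotarev theorem would give $\fl$, depending only on $E'$ and $S$, with $\#E'(\F_\fl)$ odd. By (2) this would bound $p$. Finally, take $M$ larger than the primes of $S$ and than all $-v_\q(j(E'))$ for $E'\in\mathcal E_S$. Then (1) follows from Lemma \ref{inertia}(1).
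\end{proof}

We may replace $E'$ by its $2$-isogenous curve. We shall apply (2) only to primes $\fl$ that depend on $r$, $C$ and the curves $E'$. Once such a prime is known to exist, it can be found by a search, so the resulting bounds on $p$ are effective.

\section{Equations of signature $(r,r,p)$}\label{general}

In this section $R>1$ and $p$ is large. We apply Proposition \ref{limit} to $F$, with $S$ the set of primes dividing $2rC$. We obtain a curve $F'$, with invariants $A',B',D',h'$. By Propositions \ref{reduction} and \ref{limit} and Lemma \ref{inertia},
\begin{equation}\label{support}
\text{for }\q\nmid 2r,\qquad v_\q(h')\neq0\iff \q\mid R .
\end{equation}

\subsection{A Legendre parameter on the unit circle}

\begin{pp}\label{circle}
Suppose that $r\nmid a+b$, or that $4\nmid\#F'(\F_\fl)$ for some prime $\fl\nmid2rC$. After replacing $F'$ by its $2$-isogenous curve if necessary, there is $\lambda\in L$ such that
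\begin{equation}\label{lambda}
\lambda\bar\lambda=1,\qquad 4h'=(1-\lambda)(1-\bar\lambda)=-\frac{(1-\lambda)^2}{\lambda}.
\end{equation}
The element $\lambda$ is a unit at every prime of $L$, except possibly above primes $q\mid 2R$ of odd order modulo $r$. If $r\nmid a+b$ then $v_\pi(h')=0$.
\end{pp}
\begin{proof}
We first show that neither $B'$ nor $D'$ is a square in $K$. Under the second hypothesis this follows from Lemma \ref{four}. If $r\nmid a+b$, then $v_\pi(h(F))=0$ and $v_\pi(D(F))=1$, so $e_\pi(F)$ is divisible by $4$ and prime to $p$. By Proposition \ref{limit}(1) and Lemma \ref{inertia}, we get $v_\pi(h')=0$, and $v_\pi(B')=v_\pi(D')$ is odd.

Suppose that neither $B'$ nor $D'$ is a square in $L$. A group is not the union of two proper subgroups, so some element of $G_L$ moves both $\sqrt{B'}$ and $\sqrt{D'}$. By the Chebotarev theorem and Lemma \ref{four}, there is a prime $\fl\nmid2rC$, split in $L$, with $4\nmid\#F'(\F_\fl)$. But $D(F)\sim\delta$ is a square at $\fl$. This contradicts Proposition \ref{limit}(2) for large $p$.

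We may therefore assume that $K(\sqrt{D'})=L$. The roots of $X^2+A'X+B'$ are then conjugate elements $\theta,\bar\theta$ of $L$, and $\lambda=\theta/\bar\theta$ satisfies \eqref{lambda}.

Let $\fQ$ be a prime of $L$ above $q$ with $v_\fQ(\lambda)\neq0$. Since $\lambda\bar\lambda=1$ we have $\fQ\neq\bar\fQ$, so $q\neq r$ and $q$ has odd order modulo $r$. Also $v_\fQ(4h')<0$, so $q\mid 2R$ by \eqref{support}.
\end{proof}

\subsection{Proof of Theorem \ref{thmr}}
The coefficient $C$ is admissible. Suppose that $(a,b,c)$ contradicts one of the three claims. In (1) and (2) we then have $r\nmid a+b$, so Proposition \ref{circle} applies.

It also applies in (3). Indeed, $F$ has good reduction above $\ell$ by Proposition \ref{limit}(2), so $\ell\nmid a+b$. Since $\ell-1\mid r-1$, we have $a^r+b^r\equiv a+b$ and hence $\phi_r(a,b)\equiv1\pmod\ell$. Therefore
\[
\Norm_{K/\Q}B(F)=r\,\phi_r(a,b)\equiv r\pmod\ell .
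\]
By quadratic reciprocity this is a non-residue, so $B(F)$ is a non-square modulo some $\fl\mid\ell$. So is $D(F)\sim\delta$, because $\ell$ has even order modulo $r$. Thus $\#F'(\F_\fl)=\#F(\F_\fl)$ is not divisible by $4$.

In all cases, \eqref{lambda} shows that every real conjugate of $h'$ lies in $(0,1]$. Hence
\begin{equation}\label{norm}
0<\Norm_{K/\Q}(h')\leq1 .
\end{equation}
By hypothesis $\lambda$ is a unit away from $2$, so $h'$ is integral away from $2$. For $\q\mid R$ the valuation $v_\q(h')=2v_\q(1-\lambda)$ is non-zero by \eqref{support}, so it is at least $2$.

In (2) and (3), $\lambda$ is also a unit above $2$. So $4h'/R^2$ is an algebraic integer, and \eqref{norm} gives $R\leq2$. This is absurd.

In (1) we have $32\nmid a+b$. For $\q\mid 2$ the valuation $v_\q(h(F))=2v_2(a+b)-2$ lies between $-2$ and $6$. Lemma \ref{inertia} and Proposition \ref{limit}(1) give $v_\q(h')\geq-6$. So $64h'/R^2$ is an algebraic integer, and \eqref{norm} gives $R\leq8$, a contradiction. \qed

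\subsection{Limitations of the method}\label{limits}
Two things prevent us from treating every admissible $C$ for every $r$. First, when $r\mid a+b$ the curve $F'$ could have full $2$-torsion over $K$, and we can exclude this only with an auxiliary prime not dividing $C$. Second, $\lambda$ may have zeros and poles above the primes of odd order modulo $r$. The remaining sections overcome both problems for $r=7$.

\section{Equations of signature $(7,7,p)$, Part I: preliminaries}\label{partI}

From now on $r=7$, $|C|\geq3$ and $p$ is large. The minimal polynomial of $\omega_1$ is $X^3+X^2-2X-1$. The prime $2$ is inert in $K$, and $\OO_K^\times$ is generated by $-1,\omega_1,\omega_2$. The narrow class number of $K$ is $1$, so totally positive units are squares.

\subsection{The Frey curve over $\Q$}
In \cite[\S8]{F} Freitas studies the curve $E_{(a,b)}:Y^2=X^3+a_4X+a_6$, where
\begin{align*}
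a_4&=-3024(a^4-a^3b+3a^2b^2-ab^3+b^4),\\
a_6&=12096(a^6-15a^5b+15a^4b^2-29a^3b^3+15a^2b^4-15ab^5+b^6).
\end{align*}
His elimination of the newforms of levels $196$, $392$ and $784$ proves the following statement; see also \cite[\S3]{BCDF2}. That part of his argument uses only the shape of $\phi_7(a,b)$.

\begin{tm}[Freitas]\label{overQ}
Let $p\geq17$, and let $a,b$ be coprime integers with $\phi_7(a,b)=w^p$ or $7w^p$, where $w>1$. Then $\bar\rho_{E_{(a,b)},p}$ is isomorphic to the mod $p$ representation of $E_{(0,1)}$, $E_{(1,1)}$ or $E_{(1,-1)}$. The last case occurs if and only if $7\mid a+b$, and it occurs whenever $4\mid a+b$.
\end{tm}

\begin{cor}\label{reductions}
If $7\mid a+b$ then $5\mid C$. In all cases $R>1$.
\end{cor}
\begin{proof}
If $\phi_7(a,b)\in\{1,7\}$ then $|a|,|b|\leq1$ by \cite[Proposition 2.5]{F}, which is impossible as $|Cc^p|\geq3$. So Theorem \ref{overQ} applies.

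The curve $E_{(a,b)}$ has good reduction at $5$, and its trace there depends only on $(a:b)\in\mathbb P^1(\F_5)$ up to exchanging $a$ and $b$. At the four classes $(0:1)$, $(1:1)$, $(1:2)$, $(1:-1)$ this trace is $-3$, $1$, $3$, $-1$ respectively. Hence $7\mid a+b$ implies $5\mid a+b$. Then $F$ has bad reduction at $5$, so $5\mid C$ by Proposition \ref{limit}(2), which applies because $d=3$ is odd.

If $7\nmid a+b$, then $4\nmid a+b$. By Lemma \ref{elem}, $C$ is divisible by neither $4$ nor $7$. Since $|C|\geq3$, we get $R>1$.
\end{proof}

Thus the curve $F'$ and the statement \eqref{support} of Section \ref{general} are available.

\subsection{The primes above $13$}
The prime $13$ splits in $K$ as $\fl_1\fl_2\fl_3$. Modulo these three primes we have
\begin{equation}\label{mod13}
\omega_1\equiv(7,8,10),\quad \omega_2\equiv(8,10,7),\quad \kappa\equiv(12,11,3),\quad \delta\equiv(6,8,5).
\end{equation}
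The non-zero squares in $\F_{13}$ are $1,3,4,9,10,12$.

\begin{lemma}\label{table}
The trace of Frobenius $t$ of an elliptic curve $E_{A,B}$ over $\F_{13}$ satisfies
\[
\begin{array}{c|c|c|c|c|c}
h & 1 & 12 & 3,\ 9 & 5,\ 8 & 2,\ 4,\ 6,\ 7,\ 10,\ 11\\ \hline
|t| & 4\text{ or }6 & 0 & 4 & 6 & 2
\end{array}
\]
\end{lemma}
\begin{proof}
The integer $t$ is even and $|t|\leq6$, so $t$ is determined by its residue modulo $13$. This residue is the coefficient of $X^6$ in $(X^2+AX+B)^6$. Using $A^2=4B(1-h)$ we find
\[
t\equiv A^6+30A^4B+90A^2B^2+20B^3\equiv B^3(h+1)(h^2-5h+1)\pmod{13}.
\]
Here $B^3=\pm1$ if $B$ is a square and $B^3=\pm5$ if not, and $B\sim1-h$ when $h\neq1$. By the $2$-isogeny, which replaces $h$ by $1/h$, it suffices to evaluate at $h=1,2,3,4,5,6,12$.
\end{proof}

\section{Equations of signature $(7,7,p)$, Part II: the case $13\mid a^2-b^2$}\label{partII}

In this section $\eps=\pm1$ and $13\mid a+\eps b$. We apply Proposition \ref{limit} to both curves $G_{\pm1}$, with $S=\{2,7\}$. We obtain curves $G'_{\pm1}$, with invariants $B'_{\pm1},D'_{\pm1},h'_{\pm1}$. By Propositions \ref{reduction}(2) and \ref{limit}(1), they have potentially good reduction everywhere. In particular $h'_{\pm1}$ are units away from $2$.

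\subsection{A descent}

\begin{lemma}\label{descent}
There is no unit $u\neq\pm1$ of $K$ such that $1-u^4$ has even valuation at every prime not dividing $14$.
\end{lemma}
\begin{proof}
Let $u$ be such a unit. No odd prime divides both $1+u^2$ and $1-u^2$, so both have even valuations away from $14$. The element $1+u^2$ is totally positive, and it is prime to $\pi$ because $-1$ is not a square modulo $7$. As the narrow class number is $1$, we get $1+u^2=y^2$ or $1+u^2=2y^2$ with $y\in\OO_K$.

In the first case $\eta=y+u$ is a unit, and $(\eta-1)(\eta+1)=2u\eta$ has valuation $1$ at $2$. This is impossible, since the two factors are congruent modulo $2$.

In the second case $u=1+2x$ with $x\in\OO_K$, and $y^2=1+2x(x+1)$. Then $y\equiv1\pmod2$, so $y^2\equiv1\pmod4$ and $2\mid x(x+1)$. As $2$ is inert, $\pm u\equiv1\pmod4$ for one choice of sign. The extension $K(\sqrt{\pm u})/K$ is then unramified at all finite primes, so $\pm u=u_1^2$ for a unit $u_1$.

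Since $1-u_1^4=1-u^2$, the unit $u_1$ satisfies the same hypotheses as $u$. Hence $u$ is a $2^n$-th power in $\OO_K^\times/\{\pm1\}\simeq\Z^2$ for every $n$. This forces $u=\pm1$.
\end{proof}

\subsection{Identifying the newform}

\begin{pp}\label{cm}
We have $h'_\eps=1$. That is, $G'_\eps$ has the form $Y^2=X^3+B'_\eps X$.
\end{pp}
\begin{proof}
\emph{Step 1: point counts modulo $4$.} The elements $2+\omega_1=\omega_3^2$ and $2+\omega_2=\omega_1^2$ are squares, and $2-\omega_1\sim2-\omega_2=-\delta$. So \eqref{invG} gives
\begin{equation}\label{classes}
B_{-1}\sim-\kappa f_1,\qquad D_{-1}\sim\kappa f_2,\qquad B_{1}\sim\delta B_{-1},\qquad D_{1}\sim\delta D_{-1}.
\end{equation}
Modulo $\fl_i$ we have $f_k\equiv a^2(2-\eps\omega_k)$, and $-1$ is a square. Hence, modulo $\fl_i$,
\[
B_\eps\sim D_\eps\sim\kappa,\qquad B_{-\eps}\sim D_{-\eps}\sim\delta\kappa .
\]
By \eqref{mod13}, $\kappa$ is a non-square at $\fl_2$, and $\delta\kappa$ is a non-square at $\fl_1$ and $\fl_3$. Lemma \ref{four} and Proposition \ref{limit}(2) now give
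\begin{equation}\label{nonsq}
\begin{split}
&B'_\eps\text{ and }D'_\eps\text{ are non-squares at }\fl_2,\\
&B'_{-\eps}\text{ and }D'_{-\eps}\text{ are non-squares at }\fl_1\text{ and }\fl_3 .
\end{split}
\end{equation}

\emph{Step 2: $h'_1h'_{-1}$ is a square in $K$.} For $\nu=\pm1$, let $X_\nu\subset G_L$ be the set of elements moving both $\sqrt{B'_\nu}$ and $\sqrt{D'_\nu}$. We have $X_1=X_{-1}$. Otherwise the Chebotarev theorem would give a prime $\fl\nmid14$, split in $L$, at which exactly one of $\#G'_{\pm1}(\F_\fl)$ is divisible by $4$. By \eqref{classes} this cannot happen for $G_{\pm1}$, so Proposition \ref{limit}(2) would bound $p$.

Next, this common set is non-empty. By \eqref{classes} there is a sign $\nu$ for which $v_\pi(D_\nu)$ is even. By Lemma \ref{inertia}(3), $v_\pi(B'_\nu)=v_\pi(D'_\nu)$ is even. So neither $B'_\nu$ nor $D'_\nu$ is $\delta$ times a square of $K$, and by \eqref{nonsq} neither is a square of $K$. Thus neither is a square in $L$, and $X_\nu\neq\emptyset$.

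If $\chi$ and $\psi$ are non-trivial quadratic characters of a group, the set where $\chi=\psi=-1$ generates $\ker(\chi\psi)$. Therefore $B'_1D'_1$ and $B'_{-1}D'_{-1}$ have the same square class in $L$, and $h'_1h'_{-1}$ is a square in $L$. Being a unit at $\pi$, it is a square in $K$.

\emph{Step 3: $h'_\eps$ is the fourth power of a unit.} By \eqref{nonsq}, $h'_\eps$ is a square modulo $\fl_2$, and $h'_{-\eps}$ is a square modulo $\fl_1$ and $\fl_3$. By Step 2, $h'_\eps$ is a square modulo all three primes.

On the other hand $h_\eps\equiv1\pmod{\fl_i}$, so $|a_{\fl_i}(G'_\eps)|=|a_{\fl_i}(G_\eps)|\in\{4,6\}$. By Lemma \ref{table}, $h'_\eps$ is congruent to $1,3,9,5$ or $8$. The last two are non-squares and the first three are fourth powers. So $h'_\eps$ is a fourth power modulo each $\fl_i$.

Write $h'_\eps=\pm2^m\omega_1^x\omega_2^y$, and choose $n$ with $\pm2^m\equiv2^n\pmod{13}$. Since $2^6\equiv-1$, we have $n\equiv m\pmod2$. The discrete logarithms of $7,8,10$ to base $2$ are $11,3,10$. Hence
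\[
n+11x+3y\equiv n+3x+10y\equiv n+10x+11y\equiv0\pmod4 ,
\]
which gives $x\equiv y\equiv n\equiv0\pmod4$. In particular $m$ is even.

Since $v_2(h_\eps)=0$, Lemma \ref{inertia}(4) shows that $e_2(G_\eps)=e_2(G'_\eps)$ is prime to $3$ and greater than $2$. The same lemma, applied to $G'_\eps$, gives $3\mid m$ and $|m|<6$. So $m=0$, and the sign is $+$ because $4\mid n$. Thus $h'_\eps=u^4$ for a unit $u$.

\emph{Step 4: conclusion.} The curve $G'_\eps$ has good reduction away from $14$, so $B'_\eps$ has even valuations there. By \eqref{inv}, either $1-u^4=0$ or $1-u^4\sim B'_\eps$. Lemma \ref{descent} excludes the second possibility.
\end{proof}

\subsection{Eliminating the newform}

\begin{pp}\label{ss}
Let $\ell\equiv11\pmod{84}$ be a prime with $(1+\ell^{3/2})^2<p$. Then $\ell\mid a+\eps b$.
\end{pp}
\begin{proof}
The prime $\ell$ is inert in $K$ and $\ell^3\equiv3\pmod4$. So $a_\ell(G'_\eps)=0$ by Proposition \ref{cm}. By Proposition \ref{limit}(2), $G_\eps$ has good supersingular reduction at $\ell$.

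The Legendre parameters of a supersingular curve lie in $\F_{\ell^2}$ \cite[Proposition 2.2]{AT}, and $h=-(1-\mu)^2/(4\mu)$ for one such parameter $\mu$. So the reduction of $h_\eps$ lies in $\F_{\ell^2}\cap\F_{\ell^3}=\F_\ell$. As $h_\eps$ has norm $1$, we get $h_\eps^3\equiv1\pmod\ell$. Since $\ell\equiv2\pmod3$, this gives $h_\eps\equiv1\pmod\ell$. By \eqref{inv}, $\ell\mid a+\eps b$.
\end{proof}

Suppose first that $\eps=1$. Let $\ell$ be the least prime with $\ell\equiv11\pmod{84}$ and $\ell\nmid C$. For large $p$ we have $\ell\mid a+b$, so $F$ has bad reduction at $\ell$. This contradicts Proposition \ref{limit}(2).

Suppose now that $\eps=-1$. We claim that there is a prime $\ell\equiv11\pmod{84}$, not dividing $C$, with $a_\ell(F')\neq0$. If not, $F'$ is supersingular at all these primes, so $j(F')$ reduces into $\F_\ell$ at each of them. Thus $j(F')$ is congruent to its conjugates modulo infinitely many primes, and $j(F')\in\Q$. An elliptic curve over $\Q$ with this invariant then has a set of supersingular primes of positive density, so it has complex multiplication \cite[\S8]{Se81}. But $j(F')$ is not integral, by \eqref{support} and Corollary \ref{reductions}. This proves the claim.

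Let $\ell$ be the least such prime. For large $p$, Proposition \ref{ss} gives $\ell\mid a-b$. Then $F$ reduces modulo $\ell$ to $Y^2=X^3+\pi f_1X$, so $a_\ell(F)=0\neq a_\ell(F')$. This again contradicts Proposition \ref{limit}(2).

Hence there is no solution with $13\mid a^2-b^2$ when $p$ is large.

\section{Equations of signature $(7,7,p)$, Part III: the case $13\nmid a^2-b^2$}\label{partIII}

\subsection{The traces above $13$}
Now $13\nmid C$, and $\tau=(a-b)^2/(a+b)^2$ is a non-zero square modulo $13$. By \eqref{invF} and \eqref{mod13},
\[
\frac1{h(F)}=1+\frac{2-\omega_1}{2+\omega_1}\,\tau\equiv(1+11\tau,\ 1+2\tau,\ 1+8\tau)
\]
modulo $\fl_1,\fl_2,\fl_3$. Lemma \ref{table} and Proposition \ref{limit}(2) give the following table.
\[
\begin{array}{c|c|c}
\tau & 1/h(F) & |a_{\fl_i}(F')|\\ \hline
1 & (12,3,9) & (0,4,4)\\
3 & (8,7,12) & (6,2,0)\\
4 & (6,9,7) & (2,4,2)\\
9 & (9,6,8) & (4,2,6)\\
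10 & (7,8,3) & (2,6,4)\\
12 & (3,12,6) & (4,0,2)
\end{array}
\]
We draw two conclusions.

First, every triple of traces contains $0$ or $4$. So $4\nmid\#F'(\F_{\fl_i})=14-a_{\fl_i}(F')$ for some $i$, and Proposition \ref{circle} provides an element $\lambda$.

Second, $h'\notin\Q$. Otherwise $h'$ would have the same residue at the three primes. By Lemma \ref{table}, the triple of traces would then be constant or have all its entries in $\{4,6\}$. No triple in the table is of this kind.

\subsection{Reduction to a Thue equation}
Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^2$ of $L$. It has order $3$ and fixed field $L_0=\Q(\sqrt{-7})$.

\begin{lemma}\label{shape}
We have $\lambda=\zeta^k\lambda_0$, with $7\nmid k$, $\lambda_0\in L_0$ and $\lambda_0\bar\lambda_0=1$.
\end{lemma}
\begin{proof}
As $C$ is admissible, a prime $q\mid2R$ of odd order modulo $7$ has order $3$. So $\sigma$ fixes every prime of $L$ above $q$. By Proposition \ref{circle}, $\sigma(\lambda)/\lambda$ is a unit. All its conjugates have absolute value $1$, so it equals $\pm\zeta^k$ by Kronecker's theorem. Its norm to $L_0$ is $1$, so the sign is $+$.

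Since $\sigma(\zeta^k)/\zeta^k=\zeta^k$, the element $\lambda_0=\zeta^{-k}\lambda$ lies in $L_0$. If $7\mid k$, then \eqref{lambda} gives $h'\in\Q$, which we have excluded.
\end{proof}

\begin{lemma}\label{nozeros}
We have $v_\fQ(1-\lambda)\leq0$ for every prime $\fQ$ of $L$. For $\fQ\mid R$ we have $v_\fQ(\lambda)\neq0$.
\end{lemma}
\begin{proof}
Suppose that $\lambda\equiv1\pmod\fQ$, where $\fQ$ lies above $q\neq7$. We claim that $\lambda\equiv1\pmod{\sigma\fQ}$. If $q=2$ this is clear, since $\sigma\fQ=\fQ$. If $q$ is odd, then $v_\fQ(h')>0$ by \eqref{lambda}. Applying \eqref{support} twice, we get $q\mid R$ and then $v_{\sigma\fQ}(h')\neq0$. But $\lambda$ is a unit at $\sigma\fQ$, because $\sigma(\lambda)=\zeta^k\lambda$ is. The claim now follows from \eqref{lambda}.

We also have $\sigma(\lambda)\equiv1\pmod{\sigma\fQ}$. Hence $\zeta^k\equiv1\pmod{\sigma\fQ}$, which is impossible. This proves the first statement away from $7$. The second statement then follows from \eqref{support} and \eqref{lambda}.

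By the second statement and Proposition \ref{circle}, every prime dividing $R$ has odd order modulo $7$. The prime $5$ has order $6$, so $5\nmid C$. By Corollary \ref{reductions}, $7\nmid a+b$. Hence $v_\pi(h')=0$ by Proposition \ref{circle}, and $1-\lambda$ is a unit at the prime above $7$.
\end{proof}

\subsection{Proof of Theorem \ref{thm7}}
By Section \ref{partII} we may assume that $13\nmid a^2-b^2$. The field $L_0$ has class number $1$ and units $\pm1$. So $\lambda_0=\pm\alpha/\bar\alpha$, where $\alpha\in\OO_{L_0}$ is coprime to $\bar\alpha$. Since $\alpha\equiv\bar\alpha\pmod{\sqrt{-7}}$, the sign is $-$ by Lemma \ref{nozeros}. The same lemma shows that $R$ divides $\alpha\bar\alpha$, and that the numerator of
\[
1-\lambda=\frac{\bar\alpha+\zeta^k\alpha}{\bar\alpha},
\]
which is coprime to the denominator, is a unit.

Applying an automorphism of $L$, which at worst exchanges $\alpha$ and $\bar\alpha$, we may assume that $\bar\alpha+\zeta\alpha$ is a unit. Write $\alpha=X+Y(\zeta^3+\zeta^5+\zeta^6)$ with $X,Y\in\Z$. Then
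\[
\zeta^3(\bar\alpha+\zeta\alpha)=\omega_3X+(1-\omega_1)Y
\]
is a unit of $K$. Taking norms, we obtain
\[
X^3-5X^2Y-8XY^2-Y^3=\pm1 .
\]
This is the case $n=6$ of the equation $X^3-(n-1)X^2Y-(n+2)XY^2-Y^3=\pm1$. By the theorem of Thomas \cite{Th} and Mignotte \cite{Mi}, for $n\geq4$ its only integer solutions are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Therefore
\[
\alpha\bar\alpha=X^2-XY+2Y^2\in\{1,2,4\}.
\]
But $\alpha\bar\alpha$ is divisible by the odd integer $R$, and $R>1$ by Corollary \ref{reductions}. This contradiction completes the proof. \qed

\end{document}
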